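\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Fu}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Curves with independent Frobenius angles]{Curves of Every Genus with Linearly Independent Frobenius Angles in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski proved that the Frobenius angles of most curves in suitable
families over $\F_q$ are linearly independent, provided that $q$ is
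large compared with the genus. We prove that over every finite field
of characteristic $2$, including $\F_2$, ordinary curves with this
property exist in every genus. They are built as towers of
Artin--Schreier double covers whose Prym varieties are controlled by
$2$-adic Eisenstein polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a curve of genus $g\ge1$ over a finite field $\F_q$. (All
our curves are smooth, projective and geometrically connected.) By
Weil's theorem its Frobenius eigenvalues have the form
$$\sqrt q\,e^{\pm i\theta_1},\ \ldots,\ \sqrt q\,e^{\pm i\theta_g},
\qquad 0\le\theta_j\le\pi .$$
One says that $C$ satisfies the {\sl linear independence hypothesis}
(LI) if $\pi,\theta_1,\ldots,\theta_g$ are linearly independent over
$\Q$. In the language of \cite{DKZ}, this means that the Jacobian of
$C$ has {\sl maximal angle rank}. LI is the function field
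counterpart of the Grand Simplicity Hypothesis of Rubinstein and
Sarnak \cite{RS}. It is the standard assumption in work on
Chebyshev's bias \cite{Cha}, on the Mertens conjecture \cite{Hum} and
on the distribution of the numbers $\#C(\F_{q^m})$ \cite{AS}.

LI can fail, and it can fail in every genus: van der Geer and van der
Vlugt \cite{GV} constructed supersingular curves of all genera in
characteristic $2$. Still, it is expected to be typical. Building on
work of Chavdarov \cite{Chav}, Kowalski \cite{Ko} proved it for most
members of families with large monodromy when $q$ is large in terms
of $g$; see also \cite{BDKL}. These estimates give nothing when $q$
is fixed and $g$ grows. There are also criteria for a single abelian
variety. Tankeev \cite{Tn} treated simple varieties of prime
dimension, while Zarhin \cite{Z1} and Lenstra--Zarhin \cite{LZ}
deduced multiplicative independence of the eigenvalues of a simple
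variety from the shape of its Newton polygon. Those papers do not
produce Jacobians. Ahmadi and Shparlinski \cite{AS} proved LI for
curves of genus $2$ with absolutely simple Jacobian, but their
conjecture that it holds for all ordinary absolutely simple Jacobians
is false in genus $4$ \cite{DKRV}. We know of no published result
that provides, over a fixed finite field, curves of unbounded genus
satisfying LI.

In this paper we settle this existence problem in characteristic $2$,
with no exceptional genus. We prove (Theorem \ref{main}) that {\sl
for every $g\ge1$ there is an ordinary curve of genus $g$ over $\F_2$
that satisfies LI over every finite field of characteristic $2$.} As a
consequence, all Tate classes on all powers of this curve are
generated by divisors. Odd characteristic is not treated here.

The curves are obtained by repeatedly taking double covers. We keep
the Cartier operator equal to a single unipotent Jordan block all the
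way up the tower. The numbers $u-1$, where $u$ runs through the unit
eigenvalues of a Prym variety in the tower, are then the roots of an
Eisenstein polynomial. We show that this (together with one more
congruence in even dimension) rules out multiplicative relations. The
underlying computation modulo $4$ is in the spirit of the
R\'edei--Reichardt theory of $4$-ranks of class groups; for
Artin--Schreier covers of the line see \cite{HL}.

Section \ref{eis} contains the criterion for maximal angle rank.
In Section \ref{cartier} we introduce the curves and the branch
points that we use, and in Section \ref{covers} we study their double
covers. The towers are assembled in Section \ref{towers}.

Throughout, $k=\F_2$ and $\bar k$ is an algebraic closure of $k$. We
write $k(z)$ for the residue field of a closed point $z$, $\Tr$ for
the trace from $k(z)$ to $k$, and $J(C)$ for the Jacobian of $C$. We
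put $G=\Gal(\bar\Q/\Q)$, fix an embedding $\bar\Q\subset\bar\Q_2$ and
normalize the $2$-adic valuation by $v(2)=1$.

\section{Angle ranks and Eisenstein polynomials}
\label{eis}

For an abelian variety $A$ over $\F_q$ let
$V(A)\subset\bar\Q^\times\otimes\Q$ be the $\Q$-subspace spanned by
the elements $\alpha^2/q$, where $\alpha$ runs through the Frobenius
eigenvalues of $A$. It is a $G$-module, and it does not change under
isogeny or under finite extension of $\F_q$. Its dimension is the
angle rank of $A$. A curve $C$ of genus $g$ satisfies LI if and only
if $\dim V(J(C))=g$.

Now let $A$ be an ordinary abelian variety of dimension $n\ge1$ over
$k$. Its eigenvalues are $u_1,\ldots,u_n,2/u_1,\ldots,2/u_n$ with
$v(u_i)=0$. We put
$$E_A(t)=\prod_{i=1}^n(t+1-u_i)\in\Z_2[t].$$
Since $\#A(k)=\prod(1-u_i)(1-2/u_i)$, we have
\begin{equation}\label{order}
v(E_A(0))=v(\#A(k)).
\end{equation}

\begin{rem}\label{odd}
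Suppose that the set $\Sigma$ of eigenvalues has $2n$ elements. Let
$\Fu$ be the $n$-dimensional $G$-module of functions $f:\Sigma\to\Q$
with $f(2/\alpha)=-f(\alpha)$. The map
$f\mapsto\sum_\alpha\alpha\otimes f(\alpha)$ is a $G$-equivariant
surjection $\Fu\to V(A)$, and $V(A)\ne0$ because $v(u_1^2/2)=-1$.
So if $\Fu$ is irreducible, then $V(A)$ is irreducible of dimension
$n$. This way of studying relations between roots is standard; see
\cite[\S2]{Ko}.
\end{rem}

\begin{ex}\label{surface}
Let $A$ be an abelian surface over $k$ for which the numbers
$\alpha+2/\alpha$ are the roots $\beta_\pm=-1\pm\sqrt2$ of
$X^2+2X-1$. Then $A$ is ordinary. The numbers $\beta_\pm^2-8$ are
negative, and their product $17$ is not a square in $\Q(\sqrt2)$.
Hence some element of $G$ acts nontrivially on one pair
$\{\alpha,2/\alpha\}$ and trivially on the other. Another element
exchanges the two pairs. So $\Fu$ is irreducible, and $V(A)$ is
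irreducible of dimension $2$.
\end{ex}

We will use the following part of a theorem of Pakovich and Muzychuk.

\begin{thm}[{\cite[\S3]{PM}}]\label{PM}
Let $\Gamma$ be a group of permutations of $\Z/\nu\Z$ that contains
$i\mapsto i+1$. Let $\mathcal D$ be the set of divisors $e<\nu$ of
$\nu$ such that $\Gamma$ permutes the residue classes modulo $e$. For
$e\in\mathcal D$ let $V_e$ be the space of $e$-periodic functions
$\Z/\nu\Z\to\Q$. Then every irreducible $\Q[\Gamma]$-submodule of
$\Q^{\Z/\nu\Z}$ either lies in some $V_e$ with $e\in\mathcal D$, or
equals the orthogonal complement of $\sum_{e\in\mathcal D}V_e$.
\end{thm}

\begin{thm}\label{crit}
Let $A$ be an ordinary abelian variety of dimension $n\ge3$ over $k$
such that $E_A$ is an Eisenstein polynomial. If $n$ is even, assume
also that $E_A'(0)\equiv2\pmod4$. Then $V(A)$ is an irreducible
$G$-module of dimension $n$.
\end{thm}

\begin{proof}
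We have $\Sigma=U\sqcup U'$, where $U=\{u_i\}$ and $U'=\{2/u_i\}$
have $n$ elements each. Let $I\subset G$ be the inertia group of $v$
and $I_w\subset I$ its wild subgroup. Since $E_A$ is Eisenstein, $I$
is transitive on $U$ and on $U'$. Complex conjugation acts by
$c:\alpha\mapsto2/\alpha$, so $G$ is transitive on $\Sigma$. By
Remark \ref{odd} it suffices to prove that $\Fu$ is irreducible.

{\bf Step 1.} {\sl If $u,u'\in U$ are distinct, then $u/u'$ is not a
root of unity.}

Both $u$ and $u'$ have residue $1$. If $u/u'$ were a root of unity,
its order would therefore be a power of $2$, and $v(u-u')=2^{-j}$ for
some integer $j\ge0$. Put $\tau=u-1$, so that $v(\tau)=1/n$, and write
$$E_A(\tau+X)=\sum_{j=1}^ne_jX^j,\qquad
e_j\equiv\binom nj\tau^{n-j}\pmod 2 .$$
The difference $u'-u$ is a nonzero root of this polynomial. Let
$n=\delta m$, with $\delta$ a power of $2$ and $m$ odd. We have
$v(e_j)\ge1-j/n$ for all $j$, with equality for $j=\delta$ and $j=n$.

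If $\delta=1$, all nonzero roots have valuation $1/n$. If $\delta>1$,
then $v(e_j)\ge1$ for $j<\delta$, and $v(e_1)=1$ by the assumption on
$E_A'(0)$. The vertices of the Newton polygon are then $(1,1)$,
$(\delta,1-1/m)$ and $(n,0)$. So the nonzero roots have valuation
$1/(m(\delta-1))$ or, only when $m>1$, valuation $1/n$. Since
$n\ge3$, none of the valuations we have found is a power of $2$.

{\bf Step 2.} {\sl If $G$ preserves a partition of $\Sigma$ and each
part lies in $U$ or in $U'$, then all parts are singletons.}

Otherwise, applying $c$ if necessary, we find distinct $u,u'\in U$ in
one part. Every conjugate of $u/u'$ is a ratio of two elements of one
part, so it has valuation $0$. Moreover, $u/u'$ is a unit at all odd
primes, and its complex conjugates all have absolute value $1$. By
Kronecker's theorem it is a root of unity, contrary to Step 1.

{\bf Step 3.} {\sl The case of odd $n$.}

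The extension $\Q_2(u_1)/\Q_2$ is totally and tamely ramified, so some
$\sigma\in I$ acts as an $n$-cycle on $U$ and on $U'$. As $c$ commutes
with $\sigma$ on $\Sigma$ and $n$ is odd, $c\sigma$ is a $2n$-cycle.
Use it to identify $\Sigma$ with $\Z/2n\Z$. Then $U$ and $U'$ are the
two residue classes modulo $2$, and $c$ is translation by $n$.

Apply Theorem \ref{PM} with $\nu=2n$. By Step 2 every
$e\in\mathcal D$ is odd and hence divides $n$. So the functions in
$V_e$ are $c$-invariant, and $V_e\cap\Fu=0$. Therefore $\Fu$ has only
one irreducible submodule. Being semisimple, it is irreducible.

{\bf Step 4.} {\sl The case of even $n$.}

We use the integrality of Swan conductors, as in the theory of simple
wild parameters \cite{GR}. As a representation of
$\Gal(\bar\Q_2/\Q_2)$, the space $\Fu$ is the permutation module
$\Q^U$. Its Artin conductor is the valuation of the discriminant of
$\Q_2(\tau)$, which is $n\,v(e_1)=n$; see \cite[Ch.~III, VI]{S2}. Its
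$I$-invariants have codimension $n-1$, so its Swan conductor is $1$.

Suppose that $\Fu=\Fu_1\oplus\Fu_2$ with nonzero $G$-submodules
$\Fu_i$. Swan conductors are additive and are non-negative integers.
So one summand, say $\Fu_2$, has Swan conductor $0$. Thus the kernel
$H$ of the action of $G$ on $\Fu_2$ contains $I_w$. The set $B$ of
$H$-orbits in $\Sigma$ is a partition preserved by $G$. Its parts are
not all singletons, because $I_w$ acts nontrivially on $\Fu$. By
Step 2 some part meets both $U$ and $U'$. Hence $I$ is transitive on
$B$. It acts through a finite quotient of $I/I_w$, so $\#B$ is odd.

On the other hand, by transitivity of $G$, each $\alpha\in\Sigma$
satisfies $f(\alpha)\ne0$ for some $f\in\Fu_2$. This function is
constant on the $H$-orbit of $\alpha$, while $f(c\alpha)=-f(\alpha)$.
So the involution $c$ has no fixed point on $B$, and $\#B$ is even.
This is a contradiction.
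\end{proof}

\section{The Cartier operator}
\label{cartier}

Let $C$ be a curve of genus $\gamma\ge1$ over $k$. We write
$\Omega(C)$ for its space of regular differentials. If $S$ is a finite
set of closed points, $\Omega(S)$ is the space of differentials on $C$
that are regular outside $S$ and have at most simple poles in $S$.

We recall the basic properties of the Cartier operator $\Ca$
\cite{S1}. It is $k$-linear, preserves $\Omega(C)$ and $\Omega(S)$,
and commutes with pullback by separable maps. It satisfies
$$\Ca(h^2\omega)=h\,\Ca\omega,\qquad
\res_z(\Ca\omega)=(\res_z\omega)^{1/2}\in k(z).$$
We have $\Ca\omega=\omega$ if and only if $\omega=dh/h$ for some
$h\in k(C)^\times$. The curve is ordinary if and only if $\Ca$ is
bijective on $\Omega(C)$. We put
$$N=\Ca-1 .$$
Sending a divisor $D$ with $2D=\operatorname{div}h$ to $dh/h$
identifies the $2$-torsion of $J(C)(k)$ with the kernel of $N$ on
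$\Omega(C)$.

\begin{defn}
We call $C$ {\sl cyclic} if $N$ is nilpotent on $\Omega(C)$ with
one-dimensional kernel. We then write $\omega_0$ for the nonzero
element of this kernel. If $\gamma\ge2$, we also choose
$\omega_1\in\Omega(C)$ with $N\omega_1=\omega_0$ and put
$x=\omega_1/\omega_0$. This is a nonconstant function of degree at most
$2\gamma-2$.
\end{defn}

A cyclic curve is ordinary, and $J(C)(k)$ has exactly one element of
order $2$. Therefore $\Pic(C)/2\Pic(C)$ has order $4$. Besides $0$, it
contains one class of even degree and two classes of odd degree, which
we call the {\sl odd classes}. Any two distinct nonzero classes form a
basis. By class field theory the characters of this group correspond
to the unramified double covers of $C$.

\begin{defn}
A closed point $Q$ of a cyclic curve is {\sl good} if
\begin{enumerate}
\item[(i)] its degree is a power of $2$ and is at least $2$;
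\item[(ii)] $Q\notin2\Pic(C)$, and $\omega_0$ does not vanish at $Q$;
\item[(iii)] in case $\gamma\ge2$, the value $x(Q)$ is not a root of
$X^2+X+1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{good}
Let $C$ be cyclic of genus $\gamma$, and let $d\ge2\gamma$ be a power
of $2$. If $\gamma=1$ or $d\ge8$, then $C$ has a good point of degree
$d$.
\end{lem}

\begin{proof}
Choose a character of $\Pic(C)/2\Pic(C)$ that is nontrivial on the
nonzero class of even degree. It defines a geometrically connected
unramified double cover $\tilde C\to C$, of genus $2\gamma-1$. By
Weil's bounds for $J(C)$ and for the Prym variety, the number of points
of $C(\F_{2^d})$ that do not lift to $\tilde C(\F_{2^d})$ is
\begin{equation}\label{count}
\#C(\F_{2^d})-\tfrac12\#\tilde C(\F_{2^d})
\ \ge\ \tfrac12\bigl(2^d+1-(4\gamma-2)2^{d/2}\bigr).
\end{equation}
Points defined over a proper subfield do lift. So the points counted
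in \eqref{count} form closed points of degree $d$, and these lie
outside $2\Pic(C)$. The form $\omega_0$ vanishes at none of them,
since $2\gamma-2<d$.

If $\gamma=1$, the right side of \eqref{count} is positive and we are
done. Let $\gamma\ge2$ and $d\ge8$. The right side is at least
$\frac12(2^d+1-(2d-2)2^{d/2})>d$, so we obtain at least two closed
points. The divisor of zeros of $x^2+x+1$ has degree at most
$4\gamma-4<2d$, so one of them is good.
\end{proof}

\begin{ex}\label{g1}
Let $C_1$ be the curve $y^2+y=w+1/w$. It has genus $1$ and four
rational points. So it is ordinary, and hence cyclic. Each odd class
contains two rational points, and $\omega_0$ has no zeros.
\end{ex}

\begin{ex}\label{g2}
Let $C_2$ be the curve of genus $2$ given by
$$y^2+y=x+\frac{x}{x^2+x+1}.$$
The forms $\omega_0=dx/(x^2+x+1)$ and $\omega_1=x\omega_0$ are a basis
of $\Omega(C_2)$. They satisfy $\Ca\omega_0=\omega_0$ and
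$\Ca\omega_1=\omega_1+\omega_0$. So $C_2$ is cyclic, and $\omega_0$
vanishes only above $x=\infty$.

There are two rational points above $x=0$ and two above $x=1$. The
double cover $w^2+w=x$ of $C_2$ is unramified. The first two points
split in it and the other two do not. Hence each odd class contains
two of these four points.

Let $a\in\F_{16}$ satisfy $a^4+a^3+1=0$. At $x=a$ the right side of
the equation of $C_2$ equals $a^2+a+1$, which has trace $0$. So there
is a point $Q$ of degree $4$ with $x(Q)=a$. Since $\Tr a=1$, it does
not split in the cover $w^2+w=x$. Thus $Q$ is a good point of degree
$4$.

Finally, $\#C_2(\F_2)=5$ and $\#C_2(\F_4)=7$. So the characteristic
polynomial of Frobenius is $T^4+2T^3+3T^2+4T+4$, and $J(C_2)$ is a
surface as in Example \ref{surface}.
\end{ex}

\section{Double covers}
\label{covers}

In this section $C$ is a cyclic curve of genus $\gamma$. We fix a set
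$S$ of closed points at which $\omega_0$ does not vanish, of one of
the following three types.
\begin{enumerate}
\item[(I)] $S=\{P,P'\}$, where $P$ and $P'$ are rational points in
different odd classes.
\item[(II)] $S=\{P,Q\}$, where $P$ is rational and $Q$ is good.
\item[(III)] $S=\{Q\}$, where $Q$ is good and $\gamma\ge2$.
\end{enumerate}
We put
$$s=\sum_{z\in S}\deg z\ge2,\qquad n=\dim\Omega(S)=\gamma+s-1 .$$

\begin{lem}\label{block}
The operator $N$ is nilpotent on $\Omega(S)$ and has a single Jordan
block.
\end{lem}

\begin{proof}
Residues embed $\Omega(S)/\Omega(C)$ in $\bigoplus_{z\in S}k(z)$.
There $\Ca$ acts by taking square roots, an automorphism whose order is
a power of $2$. So $N$ is nilpotent on $\Omega(S)$. Let
$dh/h\in\Omega(S)$ lie in its kernel. The points at which $h$ has odd
order belong to $S$, and their sum lies in $2\Pic(C)$. The points of
$S$ are linearly independent in $\Pic(C)/2\Pic(C)$, so there are no
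such points. Thus $dh/h$ is regular and belongs to $k\omega_0$.
\end{proof}

Let $r=(r_z)_{z\in S}$ with $r_z\in k(z)^\times$. By an
{\sl $r$-cover} we mean a separable double cover $C'\to C$ with the
following two properties. It is unramified outside $S$. Over the
completion $K_z$ of $k(C)$ at each $z\in S$, it has an equation
$$y_z^2+y_z=f_z,\qquad \ord_zf_z=-1,\quad \res_z(f_z\omega_0)=r_z .$$

\begin{lem}\label{exist}
Assume that $\sum_{z\in S}\Tr r_z=0$. Let $R_1,R_2\notin S$ be rational
points in different odd classes. Then there is an $r$-cover in which
$R_1$ and $R_2$ split.
\end{lem}

\begin{proof}
Choose $f_z$ as above for $z\in S$, and put $f_z=0$ for $z\notin S$.
The ad\`ele $(f_z)$ defines a class in $H^1(C,\mathcal O_C)$. Under
Serre duality the squaring map on this group is adjoint to $\Ca$. So
the image of $a\mapsto a^2+a$ is the annihilator of $\omega_0$, and by
assumption it contains our class. This means that there are
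$f\in k(C)$ and an ad\`ele $(a_z)$ such that $f+f_z+a_z^2+a_z$ is
integral at every $z$. Hence $y^2+y=f$ is an $r$-cover.

Twisting by an unramified quadratic character takes $r$-covers to
$r$-covers. Since $R_1,R_2$ form a basis of $\Pic(C)/2\Pic(C)$, both
split in a suitable twist.
\end{proof}

Let $C'\to C$ be any $r$-cover, $\iota$ its involution, and $W$ the
set of points above $S$. The different has exponent $2$ at each point
of $W$. So $C'$ has genus $2\gamma+s-1=\gamma+n$, and $J(C')$ is
isogenous to $J(C)\times A$, where the Prym variety $A$ has dimension
$n$.

Let $M$ be the space of differentials on $C'$ that are regular outside
$W$ and have at most simple poles in $W$. Its dimension is
$(\gamma+n)+s-1=2n$. Put $\eps=1+\iota$, so that $\eps^2=0$ on $M$. We
identify differentials on $C$ with their pullbacks. A differential of
order $j$ at $z\in S$ has order $2j+2$ at the point above $z$, so the
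kernel of $\eps$ on $M$ is $\Omega(S)$. Comparing dimensions, we see
that $\eps M=\Omega(S)$ and that $M$ is free of rank $n$ over
$k[\eps]$. (This is an instance of Nakajima's equivariant
Deuring--Shafarevich formula \cite{Na}.)

The isomorphism $\eps:M/\eps M\to\Omega(S)$ commutes with $N$. So $N$
is nilpotent on $M$, and $C'$ and $A$ are ordinary. Furthermore,
$${\det}_{k[\eps]}(t-N\mid M)=t^n+\eps\,b(t),\qquad
b(t)=b_0+b_1t+\cdots+b_{n-1}t^{n-1}\in k[t],$$
and the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
N^n\eta=b(N)\,\eps\eta\qquad(\eta\in M).
\end{equation}

\begin{lem}\label{mod4}
Put
$$E_0(t)=E_{J(C)}(t)\cdot\frac1t\prod_{z\in S}\bigl((t+1)^{\deg z}-1\bigr).$$
Then $E_A(t)\equiv t^n\pmod2$ and $E_A(t)\equiv E_0(t)+2b(t)\pmod4$.
\end{lem}

\begin{proof}
Let $\Lambda_j$ be the group of those $h\in\bar k(C')^\times$ whose
order at every point outside $W$ is divisible by $2^j$, taken modulo
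$2^j$-th powers. Since $J(C')(\bar k)$ is divisible, taking orders at
the points of $W$ gives an exact sequence
$$0\to J(C')(\bar k)[2^j]\to\Lambda_j\to(\Z/2^j\Z)^{W(\bar k)}_0\to0,$$
where the subscript denotes vectors with sum $0$. For
$\Lambda=\varprojlim\Lambda_j$ we obtain
\begin{equation}\label{seq}
0\to T_2\bigl(J(C')(\bar k)\bigr)\to\Lambda\to(\Z_2)^{W(\bar k)}_0\to0 .
\end{equation}
So $\Lambda$ is free of rank $2n$ over $\Z_2$, and
$\Lambda/2\Lambda=\Lambda_1$. The involution $\iota$ and the Frobenius
automorphism $\varphi\in\Gal(\bar k/k)$, $\varphi(a)=a^2$, act on
\eqref{seq} and commute. The eigenvalues of $\varphi$ on the Tate
module are the unit eigenvalues of $J(C')$.

The map $h\mapsto dh/h$ identifies $\Lambda_1$ with the fixed points
of $\Ca\otimes\varphi^{-1}$, the Cartier operator on
$M\otimes\bar k$. This semilinear operator is bijective, so
$\Lambda_1\otimes\bar k=M\otimes\bar k$. On its fixed points
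$1\otimes\varphi$ agrees with $\Ca\otimes1$. In particular the
$\iota$-invariants of $\Lambda_1$ have dimension $n$, so $\Lambda_1$
is free of rank $n$ over $k[\eps]$. By Nakayama's lemma and a
comparison of ranks, $\Lambda$ is free of rank $n$ over the group ring
$\Z_2[\iota]$. Write
$${\det}_{\Z_2[\iota]}(t+1-\varphi\mid\Lambda)=\Theta_0(t)+\Theta_1(t)\,\iota,
\qquad \Theta_0,\Theta_1\in\Z_2[t].$$
Setting $\iota=1$ and $\iota=-1$ and using \eqref{seq}, we find
$$\Theta_0+\Theta_1=E_0,\qquad \Theta_0-\Theta_1=E_A .$$
Modulo $2$ the determinant is $(\Theta_0+\Theta_1)+\eps\Theta_1$, and
it equals $t^n+\eps b(t)$. Hence $E_0\equiv t^n$ and
$\Theta_1\equiv b$ modulo $2$. Since $E_A=E_0-2\Theta_1$, the lemma
follows.
\end{proof}

\begin{thm}\label{step}
One can choose $r$ with $\sum_{z\in S}\Tr r_z=0$ in such a way that
every $r$-cover has the following properties.
\begin{enumerate}
\item[(i)] The curve $C'$ is cyclic, and the kernel of $N$ on
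$\Omega(C')$ is spanned by the pullback of $\omega_0$.
\item[(ii)] The polynomial $E_A$ is Eisenstein.
\item[(iii)] If $S$ is of type {\rm(II)} and $\gamma\ge2$, then
$E_A'(0)\equiv2\pmod 4$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{order} the number $E_{J(C)}(0)$ is even. For types (I) and
(II) we have $E_0(0)=0$. For type (III) the number
$E_0(0)=E_{J(C)}(0)\deg Q$ is divisible by $4$. For type (II) so is
$E_0'(0)=E_{J(C)}(0)\deg Q$. By Lemma \ref{mod4}, property (ii) is
therefore equivalent to $b_0=1$, and the congruence in (iii) is
equivalent to $b_1=1$. If $b_0=1$, then \eqref{CH} and Lemma
\ref{block} show that $N^{2n-1}=N^{n-1}b(N)\eps$ is nonzero on $M$.
So $N$ has a single Jordan block on $M$, which implies (i).

It remains to control $b_0$ and $b_1$, and we do so with residues. Let
$z\in S$. A differential $\eta$ on $C'$ can be written uniquely as
$\alpha+y_z\beta$, where $\alpha,\beta$ are differentials of $K_z$.
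Here $\beta=\eps\eta$. Put $\rho_z(\eta)=\res_z\alpha$. On $\Omega(S)$
this is the usual residue. Since $y_z=y_z^2+f_z$, we have
$\Ca\eta=\Ca(\alpha+f_z\beta)+y_z\,\Ca\beta$, and so
\begin{equation}\label{res}
\rho_z(\Ca\eta)=\bigl(\rho_z(\eta)+\res_z(f_z\,\eps\eta)\bigr)^{1/2}.
\end{equation}

Suppose first that $S$ is of type (I) or (II). Necessarily $r_P=1$.
Take $\eta\in M$ with $\eps\eta=\omega_0$. Then $\eps N\eta=0$, so
$N\eta\in\Omega(S)$. As $k(P)=\F_2$, formula \eqref{res} gives
\begin{equation}\label{resP}
\res_P(N\eta)=r_P=1 .
\end{equation}
All forms in $N\Omega(S)$ have residue $0$ at $P$, so
$N\eta\notin N\Omega(S)$. By Lemma \ref{block} and \eqref{CH},
$$b_0\omega_0=N^{n-1}(N\eta)\ne0 .$$
Thus $b_0=1$ for every $r$. This proves the theorem for type (I), with
$r_P=r_{P'}=1$. It also proves it for type (II) when $\gamma=1$, with
any $r_Q$ of trace $1$.

From now on $\gamma\ge2$ and $Q\in S$. Fix a root $\zeta\in k(Q)$ of
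$X^2+X+1$, and define a linear form on $\Omega(S)$ by
$$\lambda(\omega)=\Tr(\zeta\res_Q\omega).$$
Since $\Tr(\zeta a^{1/2})=\Tr(\zeta^2a)$ and $\zeta^2+\zeta=1$, we have
\begin{equation}\label{lamN}
\lambda(N\omega)=\Tr(\res_Q\omega)\qquad(\omega\in\Omega(S)).
\end{equation}
Take $\eta_1\in M$ with $\eps\eta_1=\omega_1$, and put
$\xi=N^2\eta_1=\Ca^2\eta_1+\eta_1$. Then $\xi\in\Omega(S)$, and
\eqref{CH} gives
\begin{equation}\label{xi}
N^{n-2}\xi=b_0\omega_1+b_1\omega_0 .
\end{equation}
Write $a=\rho_Q(\eta_1)$ and $x_Q=x(Q)$. We have
$\res_Q(f_Q\omega_1)=x_Qr_Q$ and $\eps\,\Ca\eta_1=\omega_1+\omega_0$.
Applying \eqref{res} twice, we get
$$\res_Q\xi=a+a^{1/4}+(x_Qr_Q)^{1/4}+(x_Qr_Q)^{1/2}+r_Q^{1/2}.$$
Multiply by $\zeta$ and take the trace. As $\zeta^4=\zeta$, the terms
containing $a$ cancel, and
$$\lambda(\xi)=\Tr\bigl((x_Q+\zeta^2)\,r_Q\bigr).$$
Because $Q$ is good, $x_Q+\zeta^2\notin\F_2$. So $\Tr r_Q$ and
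$\lambda(\xi)$ are independent linear functions of $r_Q$, and we may
prescribe both of them.

For type (III) we choose $r_Q$ with $\Tr r_Q=0$ and $\lambda(\xi)=1$;
in particular $r_Q\ne0$. By \eqref{lamN} and the residue theorem,
$\lambda$ vanishes on $N\Omega(S)$. So $\xi\notin N\Omega(S)$, and
$b_0\omega_0=N^{n-1}\xi\ne0$ as required.

For type (II), formula \eqref{lamN} and the residue theorem give
$\lambda\circ N=\res_P$. The form $\res_P$ is nonzero on $\Omega(S)$,
and $\res_P\circ N=0$. So $\res_P$ and $\lambda$ are coordinates on the
plane $\Omega(S)/N^2\Omega(S)$. By Lemma \ref{block}, $N^{n-2}$ maps
this plane isomorphically onto $k\omega_0+k\omega_1$. Let $\xi_0$ be
the element of the plane that goes to $\omega_1+\omega_0$. It does not
depend on the cover. It does not come from $N\Omega(S)$, so
$\res_P\xi_0=1$. Choose $r_Q$ with $\Tr r_Q=1$ and
$\lambda(\xi)=\lambda(\xi_0)$. By \eqref{resP} with $\eta=N\eta_1$ we
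also have $\res_P\xi=1$. Hence $\xi$ represents $\xi_0$, and
\eqref{xi} gives $b_0=b_1=1$.
\end{proof}

\section{Curves of maximal angle rank}
\label{towers}

\begin{thm}\label{main}
For every integer $g\ge1$ there is an ordinary curve $C$ of genus $g$
over $\F_2$ whose Jacobian has angle rank $g$. Hence $C$ satisfies LI
over every finite field of characteristic $2$.
\end{thm}

\begin{cor}\label{tate}
Let $C$ be as in Theorem \ref{main}, let $q$ be a power of $2$ and let
$\ell$ be an odd prime. For every $m\ge1$ the algebra of $\ell$-adic
Tate classes on $C^m$ over $\F_q$ is generated by classes of divisors.
The geometric Picard number of $C\times C$ is $2g+2$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{tate}]
We reduce to $C$ and $C^2$ by the argument that Zarhin uses for powers
of cubic fourfolds \cite[\S5]{Z2}. Extend the coefficients to
$\bar\Q_\ell$. The space $H^1$ of $C$ has a basis
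$e_1,\ldots,e_g,e_1',\ldots,e_g'$ of Frobenius eigenvectors, with
eigenvalues $\alpha_i$ and $q/\alpha_i$. The K\"unneth formula gives a
basis of eigenvectors for the cohomology of $C^m$. It consists of the
tensor products of $m$ factors, each of which is $1$, the class of a
point, some $e_i$ or some $e_i'$.

By LI, such a product is a Tate class exactly when, for each $i$, it
contains $e_i$ and $e_i'$ equally often. It is then, up to sign, a
product of pullbacks of classes of points on $C$ and of Tate classes
$e_i\otimes e_i'$ on $C^2$. The latter are combinations of divisor
classes by Tate's theorem \cite{Ta}. On $C^2$ we find $2g+2$
independent Tate classes of degree $2$, whatever $q$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a curve over $k$ {\sl admissible} if it is cyclic, its Jacobian
has maximal angle rank, and each odd class contains at least two
rational points at which $\omega_0$ does not vanish. We construct an
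admissible curve $C_g$ of each genus $g$. The curves $C_1$ and $C_2$ of
Examples \ref{g1} and \ref{g2} are admissible, by Remark \ref{odd} and
Example \ref{surface}. The others come from the following lemma.

\begin{lem}\label{ind}
Let $C$ be admissible of genus $\gamma$, and let $S$ and $n$ be as in
Section \ref{covers}. There is an $r$-cover $C'\to C$ with properties
{\rm(i)--(iii)} of Theorem \ref{step} in which two rational points
split, and which is admissible provided that $V(A)$ is irreducible of
dimension $n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ind}]
The set $S$ contains at most one rational point of each odd class. So
there are rational points $R_1,R_2\notin S$ in different odd classes at
which $\omega_0$ does not vanish. Choose $r$ by Theorem \ref{step}, and
then an $r$-cover in which $R_1$ and $R_2$ split by Lemma \ref{exist}.

The curve $C'$ is cyclic, and $\omega_0$ does not vanish at the four
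rational points above $R_1$ and $R_2$. A point above $R_1$ and a point
above $R_2$ lie in different odd classes of $C'$, as one sees by
pushing forward to $C$. So each of the two odd classes of $C'$ contains
two of these points.

Suppose that $V(A)$ is irreducible of dimension $n$. Since
$n>\gamma=\dim V(J(C))$, the submodule $V(A)\cap V(J(C))$ of $V(A)$ is
zero. Thus $V(J(C'))=V(J(C))\oplus V(A)$ has dimension $\gamma+n$,
which is the genus of $C'$.
\end{proof}

Let $g\ge3$, and assume that $C_1,\ldots,C_{g-1}$ have been
constructed. In each case below we apply Lemma \ref{ind} to some
$C_\gamma$ and some $S$ with $2\gamma+s-1=g$, and we check that $V(A)$
is irreducible of dimension $n=\gamma+s-1$. The rational points needed
for $S$ exist because $C_\gamma$ is admissible.

{\bf Case 1.} Let $g=3$. Take $\gamma=1$ and $S$ of type (I), so that
$n=2$. Of the four rational points of $C_1$, two ramify and two split.
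So $\#C'(k)=6$, and the trace of Frobenius on $A$ is $4-6=-2$. The
numbers $\alpha+2/\alpha$ for $A$ are therefore the roots of
$X^2+2X+e$ for some $e\in\Z$. They lie in $[-2\sqrt2,2\sqrt2]$, which
forces $-2\le e\le1$. As $E_A$ is Eisenstein, \eqref{order} shows that
$\#A(k)=15+e$ is congruent to $2$ modulo $4$. Hence $e=-1$, and Example
\ref{surface} applies.

{\bf Case 2.} Let $g\ge5$ and $g\equiv1\pmod4$. Take $\gamma=(g-1)/2$
and $S$ of type (I). Then $n=\gamma+1$ is odd and at least $3$, so
Theorem \ref{crit} applies.

In the two remaining cases $d$ denotes the largest power of $2$ that is
strictly less than $g$. We will have $1\le\gamma\le d/2$. Then
$C_\gamma$ has a good point $Q$ of degree $d$. This follows from Lemma
\ref{good} unless $(\gamma,d)=(2,4)$, and that case is covered by
Example \ref{g2}.

{\bf Case 3.} Let $g\ge7$ and $g\equiv3\pmod4$. Then $4\mid d$ and
$d+3\le g\le2d-1$. Take $\gamma=(g+1-d)/2$, which is even and satisfies
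$2\le\gamma\le d/2$. Take $S=\{Q\}$ of type (III). Then
$n=\gamma+d-1$ is odd and at least $5$, so Theorem \ref{crit} applies.

{\bf Case 4.} Let $g\ge4$ be even. Then $d+2\le g\le2d$. Take
$\gamma=(g-d)/2$ and $S=\{P,Q\}$ of type (II), so that
$n=\gamma+d\ge3$. If $\gamma=1$, then $n$ is odd. If $\gamma\ge2$, then
$E_A'(0)\equiv2\pmod4$ by Theorem \ref{step}(iii). Either way Theorem
\ref{crit} applies.

In all cases $C_g=C'$ is admissible of genus $g$. Admissible curves are
ordinary and have maximal angle rank, so the theorem is proved.
\end{proof}

\begin{rem}
The genus more than doubles at each step. So $J(C_g)$ is isogenous to a
product of at most $1+\log_2g$ absolutely simple abelian varieties of
distinct dimensions, the largest of which has dimension greater than
$g/2$. For $g\ge3$ it is not simple. The construction proves existence
only, and says nothing about the proportion of curves of genus $g$ that
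satisfy LI.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} O. Ahmadi and I. E. Shparlinski, {\em On the distribution
of the number of points on algebraic curves in extensions of finite
fields}, Math. Res. Lett. {\bf 17} (2010), 689--699.

\bibitem{BDKL} A. Bailleul, L. Devin, D. Keliher and W. Li, {\em
Exceptional biases in counting primes over function fields},
arXiv:2302.13665.

\bibitem{Cha} B. Cha, {\em Chebyshev's bias in function fields},
Compositio Math. {\bf 144} (2008), 1351--1374.

\bibitem{Chav} N. Chavdarov, {\em The generic irreducibility of the
numerator of the zeta function in a family of curves with large
monodromy}, Duke Math. J. {\bf 87} (1997), 151--180.

\bibitem{DKRV} T. Dupuy, K. Kedlaya, D. Roe and C. Vincent, {\em
Counterexamples to a conjecture of Ahmadi and Shparlinski},
arXiv:2003.05368.

\bibitem{DKZ} T. Dupuy, K. Kedlaya and D. Zureick-Brown, {\em Angle
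ranks of abelian varieties}, arXiv:2112.02455.

\bibitem{GV} G. van der Geer and M. van der Vlugt, {\em On the
existence of supersingular curves of given genus}, J. Reine Angew.
Math. {\bf 458} (1995), 53--61.

\bibitem{GR} B. H. Gross and M. Reeder, {\em Arithmetic invariants of
discrete Langlands parameters}, Duke Math. J. {\bf 154} (2010),
431--508.

\bibitem{HL} S. Hu and Y. Li, {\em The genus fields of Artin--Schreier
extensions}, arXiv:0906.4626.

\bibitem{Hum} P. Humphries, {\em On the Mertens conjecture for function
fields}, arXiv:1210.0945.

\bibitem{Ko} E. Kowalski, {\em The large sieve, monodromy and zeta
functions of algebraic curves, II: independence of the zeros}, Int.
Math. Res. Not. (2008); arXiv:0807.2118.

\bibitem{LZ} H. W. Lenstra, Jr. and Yu. G. Zarhin, {\em The Tate
conjecture for almost ordinary abelian varieties over finite fields},
Advances in Number Theory, Clarendon Press, Oxford, 1993, 179--194.

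\bibitem{Na} S. Nakajima, {\em Equivariant form of the
Deuring--\v Safarevi\v c formula for Hasse--Witt invariants}, Math. Z.
{\bf 190} (1985), 559--566.

\bibitem{PM} F. Pakovich and M. Muzychuk, {\em Solution of the
polynomial moment problem}, Proc. London Math. Soc. {\bf 99} (2009),
633--657.

\bibitem{RS} M. Rubinstein and P. Sarnak, {\em Chebyshev's bias},
Experiment. Math. {\bf 3} (1994), 173--197.

\bibitem{S1} J.-P. Serre, {\em Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium internacional de
topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\bibitem{S2} J.-P. Serre, {\em Local fields}, Springer-Verlag, New
York, 1979.

\bibitem{Tn} S. G. Tankeev, {\em On cycles on abelian varieties of
prime dimension over finite or number fields}, Math. USSR Izv.
{\bf 22} (1984), 329--337.

\bibitem{Ta} J. Tate, {\em Endomorphisms of abelian varieties over
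finite fields}, Invent. Math. {\bf 2} (1966), 134--144.

\bibitem{Z1} Yu. G. Zarhin, {\em Abelian varieties of K3 type},
S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math.
{\bf 108}, Birkh\"auser, 1993, 263--279.

\bibitem{Z2} Yu. G. Zarhin, {\em The Tate conjecture for powers of
ordinary cubic fourfolds over finite fields}, J. Number Theory
{\bf 108} (2004), 44--59.

\end{thebibliography}
\end{document}
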